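# The length minimum of an arbitrary filling multicurve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girondo, González-Diez and Hidalgo located the minimum of the length function of a *uniform* filling multicurve. We remove the uniformity hypothesis. For every weighted filling multicurve, we construct the minimising surface from any minimal-position diagram with double points. It is given by the unique solution of an explicit system with one unknown per face. We also prove a closed-form upper bound for the minimum and determine exactly when it is attained. This gives closed-form minima, in every genus, on surfaces not commensurable with any triangle group.

## 1. Previous results

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, with Teichmüller space $\mathcal T$. For essential closed curves $\gamma_i$ and weights $w_i>0$, put $\ell=\sum w_i\ell_{\gamma_i}$. The curves *fill* if every essential simple closed curve has positive geometric intersection number with one of them. In that case $\ell$ has a unique minimum on $\mathcal T$ (Kerckhoff [K]).

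The main theorem of [GGH] assumes unit weights, that all vertices of the multicurve have the same degree $2m$, and that all faces have the same number $k$ of sides. The minimum is then the Grothendieck–Belyi surface tiled by regular $k$-gons. If there are $E$ edges, its value is
$$2E\operatorname{arcosh}\frac{\cos(\pi/k)}{\sin(\pi/2m)}.\tag{1}$$
That paper also gives a bipartite variant. For non-uniform multicurves it proves that (1) is an upper bound, with $2m$ and $k$ the least common multiples of the vertex and face degrees.

The other relevant results I know are these.

- Aougab–Huang, Sanki–Vadnere, Gaster and Gao–Wang–Wang studied the shortest filling systems. These come from the regular right-angled $(8g-4)$-gon.
- Parker–Peyerimhoff–Siburg used a symmetry argument like that of [GGH] for billiards in regular polygons.
- Schlenker and Porti showed that a hyperbolic polygon with given angles has least perimeter when it has an inscribed circle. This handles the mirrors of a reflection group.
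- Aougab–Gaster–Patel–Sapir proved $\inf\ell_\gamma\le C(\Sigma)\sqrt n$ for a curve with $n$ self-intersections.
- I recall a later preprint, whose details I cannot verify, treating two special non-uniform 4-valent families. Its minima again cover triangle orbifolds.

I had no access to the literature, so attributions and the claim of novelty rest on my recollection.

## 2. New results

A *diagram* $D$ is a finite system of immersed closed curves in $\Sigma$ with the following properties. It has finitely many multiple points (*vertices*), the branches at each are pairwise transverse, and all complementary regions (*faces*) are discs. A vertex $v$ has even degree $d_v\ge4$, and the $d_v$ sectors at $v$ are its *corners*.

A *line* is a complete lift of one of the curves to the universal cover. Call $D$ *taut* if every line is an embedded copy of $\mathbb R$ and distinct lines meet at most once. For primitive, pairwise non-homotopic curves this is the usual minimal position.

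Every weighted filling multicurve has a taut diagram with only double points: absorb powers and repetitions into the weights, take geodesic representatives, and perturb the multiple points.

### All filling multicurves

Let $D$ be a weighted diagram with only double points. Take one unknown $x_f$ for each face $f$.

Given a corner, let $x_1,x_2,x_3,x_4$ be the unknowns of the faces around its vertex, listed counterclockwise from that corner. A face may occur several times. Let $w$ be the weight of the branch separating positions $1,4$ from $2,3$, and let $w'$ be the weight of the other branch. Put
$$b=\frac{x_1-x_2-w^2}{2},\qquad b'=\frac{x_1-x_4-w'^2}{2},\qquad c=\frac{x_2+x_4-x_1-x_3}{2}.$$
Let $\Omega$ be the open convex polyhedron on which all $x_f>0$ and $|c|<ww'$ at every vertex. For $x\in\Omega$, assign to the corner the angle
$$\omega=\arccos\frac{cx_1+bb'}{\sqrt{(w^2x_1+b^2)(w'^2x_1+b'^2)}}.\tag{2}$$
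Assign to the branch of weight $w$ the number
$$\lambda=\operatorname{arcosh}\frac{H_{12}+H_{43}+w'^2-c^2/w^2}{2\sqrt{H_{12}H_{43}}},\qquad H_{ij}=\frac{x_i+x_j}{2}+\frac{w^2}{4}+\frac{(x_i-x_j)^2}{4w^2}.\tag{3}$$

The cell decomposition dual to $D$ has one quadrilateral for each vertex. We will see that this can be realised as a convex hyperbolic quadrilateral with angles (2), in which the side dual to an edge of weight $w$ between faces $f,f'$ has length
$$\operatorname{arcosh}\frac{x_f+x_{f'}+w^2}{2\sqrt{x_fx_{f'}}}.\tag{4}$$
Gluing these quadrilaterals gives a hyperbolic cone metric $S(x)$ on $\Sigma$.

**Theorem A.** *The system*
$$\sum_{\text{corners of }f}\omega=2\pi\qquad\text{for every face }f\tag{5}$$
*has a solution in $\Omega$ if and only if $D$ is taut and fills. In that case the solution $x$ is unique, and:*

1. *The minimum of $\ell$ is attained at $S(x)$.*
2. *The geodesic length of $\gamma_i$ on $S(x)$ is the sum of the numbers $\lambda$ over its passages through vertices.*
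3. *If the weights are algebraic numbers, so are the $x_f$.*

Any taut double-point diagram works. One does not need to know the configuration of the geodesics on the minimising surface.

The number of unknowns is the number of faces, whatever the genus. For unit weights, the minimal length depends only on the list of cyclic quadruples of faces around the vertices, and not otherwise on how the vertices are joined.

### A closed formula and its exact range of validity

Now allow vertices of any degree, and take unit weights. Let $D$ have $V$ vertices, $E$ edges and $F$ faces. Put
$$a_v=\arcsin\frac{\cos(\pi/d_v)}{\cosh R},\qquad \rho_v=\operatorname{arsinh}\Big(\tanh R\,\cot\frac{\pi}{d_v}\Big),\qquad \Lambda=\sum_v d_v\rho_v,$$
where $R>0$ is determined by
$$\sum_v d_va_v=\pi F.\tag{6}$$
There is exactly one such $R$, because the left side decreases strictly from $\pi(E-V)=\pi(F+2g-2)$ to $0$. Thus $\Lambda$ depends only on the genus and the vertex degrees.

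Call $D$ *balanced* if the numbers $a_v$ sum to $\pi$ over the corners of each face.

**Theorem B.**

1. *If $D$ is balanced, then it is taut, it fills, and $\min\ell=\Lambda$. On the minimising surface, each face is a polygon circumscribed about a circle of radius $R$, with angle $2\pi/d_v$ at each corner at $v$.*
2. *If $D$ is taut and fills but is not balanced, then $\min\ell<\Lambda$.*

By (6), $D$ is balanced whenever all faces have the same multiset of vertex degrees, in any cyclic orders. This includes the main theorem of [GGH] and its bipartite variant, and the polygons are then the same as theirs. It also includes every diagram with one face.

**Corollary C.** *Let $D$ be taut and filling, with unit weights, largest vertex degree $d_{\max}$ and mean face size $\bar k=2E/F$. Then*
$$\min\ell\le 2E\operatorname{arcosh}\frac{\cos(\pi/\bar k)}{\sin(\pi/d_{\max})},$$
*with equality if and only if $D$ is uniform. In particular, if the vertices of $D$ are $n$ double points, then*
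$$\min\ell\le 4n\operatorname{arsinh}\sqrt{\sin\frac{\pi(g-1)}{n}}<4\sqrt{\pi(g-1)n}.$$

This replaces the least common multiples in the bound of [GGH] by a maximum and a mean.

## 3. A criterion for the minimum

We use the hyperboloid model $\mathbb H\subset\mathbb R^{2,1}$, the future sheet of $\langle p,p\rangle=-1$. Every spacelike plane is parallel to a tangent plane of $\mathbb H$, and is oriented accordingly. A point $X\in\mathcal T$ identifies $G=\pi_1\Sigma$ with a subgroup of $SO_0(2,1)$. For $1\ne\delta\in G$, let $\nu_\delta$ be the left unit normal of its oriented axis, so that $\delta\nu_\delta=\nu_\delta$.

Besides the existence of the minimum, we use three standard facts.

- **(F1)** Any two points of $\mathcal T$ are joined by a Weil–Petersson geodesic, and geodesic length functions are strictly convex along it [W2]. Hence a critical point of $\ell$ is its unique global minimum.
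- **(F2)** The derivative of $\ell_\gamma$ under the twist along a simple closed geodesic $\delta$ is $\sum\cos\theta$, up to a global sign convention. The sum is over transverse crossings, with $\theta$ measured counterclockwise from $\delta$ to $\gamma$. These twists span $T_X\mathcal T$, and the differentials $d\ell_\delta$ of simple curves span $T_X^*\mathcal T$ [K, W1].
- **(F3)** Under the standard isomorphism $T_X\mathcal T\cong H^1(G,\mathbb R^{2,1})$, the number $d\ell_\delta([z])$ is a fixed nonzero multiple of $\langle z(\delta),\nu_\delta\rangle$ [GM].

Let $D$ be a taut weighted diagram, with lift $\widetilde D$. Each line $L$ is at uniformly bounded distance from a geodesic $L^*$. A choice of side of $L$ (a *co-orientation*) determines a side of $L^*$. Let $n_L$ be the unit normal of $L^*$ pointing to that side.

A *potential* on $X$ is a $G$-equivariant map $f\mapsto u_f$ from the faces of $\widetilde D$ to $\mathbb R^{2,1}$ such that
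$$u_{f'}-u_f=w_Ln_L\tag{7}$$
whenever $f,f'$ are adjacent across $L$, co-oriented towards $f'$.

**Lemma 1.** *$X$ minimises $\ell$ if and only if it has a potential. In that case the potential is unique and $D$ fills.*

This is essentially Wolpert's twist–length duality in Goldman's cohomological form, and I do not claim it as new. Related Maxwell–Cremona constructions appear in the work of Mess, of Fillastre on Fuchsian polyhedra, and of Lam on discrete harmonic maps.

*Proof.* Fix a face $f_0$. Let $U_f=\sum w_Ln_L$, summed over the lines separating $f_0$ from $f$, co-oriented towards $f$. The solutions of (7) are the maps $U+\text{constant}$.

Put $z(\delta)=U_{\delta f_0}$. Then $U_{\delta f}=\delta U_f+z(\delta)$. So $z$ is a cocycle, and a potential exists exactly when $[z]=0$. It is unique because $G$ fixes no nonzero vector.

We claim that for simple $\delta$,
$$\langle z(\delta),\nu_\delta\rangle=-\sum w\cos\theta,\tag{8}$$
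summed over the crossings of the geodesic $\delta$ with the geodesic multicurve.

The vector $z(\delta)$ is the sum of $w_Ln_L$ over the crossings of a generic path from $q\in f_0$ to $\delta q$, each co-oriented in the direction of travel. The number $\langle n_L,\nu_\delta\rangle$ is constant on each $\langle\delta\rangle$-orbit of co-oriented lines. In the annulus $\mathbb H/\langle\delta\rangle$, the path becomes a loop homotopic to the core. Its algebraic intersection number with the image of $L$ is $\pm1$ if $L^*$ crosses the axis of $\delta$, and $0$ otherwise.

At such a crossing, let $T$ be the unit tangent of the axis. The forward normal of $L^*$ is $\sin\theta\,T-\cos\theta\,\nu_\delta$. This proves (8).

By (8) and (F2), $X$ is critical exactly when $\langle z(\delta),\nu_\delta\rangle=0$ for all simple $\delta$. By (F2) and (F3), this means $[z]=0$. Now apply (F1).

Finally, if $D$ did not fill, some twist would leave $\ell$ constant. This would contradict uniqueness of the minimum. ∎

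## 4. Proof of Theorem A

### Step 1. The quadrilaterals

Fix $x\in\Omega$ and a corner. The matrix
$$\begin{pmatrix}-x_1&b&b'\\ b&w^2&c\\ b'&c&w'^2\end{pmatrix}$$
has a negative diagonal entry and a positive definite $2\times2$ block, so its signature is $(2,1)$. It is therefore the Gram matrix of a basis $u,e,e'$ of $\mathbb R^{2,1}$. Choose $u$ future-pointing and $(e,e')$ positively oriented in the spacelike plane they span. This determines the basis up to $SO_0(2,1)$.

The vectors
$$u_1=u,\qquad u_2=u+e,\qquad u_3=u+e+e',\qquad u_4=u+e'$$
satisfy $\langle u_i,u_i\rangle=-x_i$. They lie in one spacelike affine plane, so all are future timelike.

Conversely, a parallelogram with side lengths $w,w'$ and $\langle u_i,u_i\rangle=-x_i$ has the Gram matrix above. In particular, the construction does not depend on the starting corner.

Radial projection of this parallelogram to $\mathbb H$ preserves orientation and gives a convex quadrilateral. Expanding $\langle u_2-u_1,u_2-u_1\rangle=w^2$ gives (4). The projections of $e,e'$ to $u^\perp$ are $e+(b/x_1)u$ and $e'+(b'/x_1)u$, and the angle between them is (2). So $S(x)$ is well defined, and (5) says that it is smooth.

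The geodesics extending the sides $12$ and $43$ lie in planes containing $e$. Both are therefore perpendicular to the geodesic $e^\perp\cap\mathbb H$. Their feet are the normalised orthogonal projections of $u_1$ and $u_4$ to $e^\perp$. These projections have squared norms $-H_{12}$ and $-H_{43}$, and their difference has squared norm $w'^2-c^2/w^2$. Hence the distance between the feet is the number $\lambda$ in (3).

### Step 2. A solution gives the minimum

Suppose that $x$ solves (5), and identify the universal cover of $S(x)$ with $\mathbb H$. Let $o_f$ be the dual vertex in the face $f$ of $\widetilde D$, and put $u_f=\sqrt{x_f}\,o_f$. This map is equivariant, and around each vertex its four values form the parallelogram of Step 1.

Orient each curve and co-orient it to the left. Opposite sides of a parallelogram are equal vectors. So the jump of $u$ across a line $L$ is the same along all its edges. Write this jump as $w_Lm_L$, where $m_L$ is a unit spacelike vector.

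*The diagram is taut.* At a crossing of $L$ and $L'$, the vectors $m_L,m_{L'}$ are independent. So no line crosses itself, and each line is an embedded circle or a properly embedded copy of $\mathbb R$. In either case it separates the plane.

The sign of a crossing is the orientation of $(m_L,m_{L'})$ in the spacelike plane they span. It therefore depends only on the pair $(L,L')$. Successive crossings with a separating curve have opposite signs, so two lines meet at most once. Every line meets another line, and a circle would meet it at least twice. So no line is a circle.

*We have $m_L=n_L$.* Let $\sigma_j$, $j\in\mathbb Z$, be the geodesics extending the successive dual edges crossed by $L$, oriented from the right of $L$ to its left. Each is perpendicular to $A=m_L^\perp\cap\mathbb H$ and crosses $A$ in the direction $m_L$.

The convex quadrilateral between the $j$th and $(j+1)$st dual edges lies to the right of $\sigma_j$. Hence $\sigma_{j+1}$ lies to the right of $\sigma_j$. So the feet of the $\sigma_j$ move monotonically along $A$, with $m_L$ on their left.

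The deck transformation advancing $L$ by one period fixes $m_L$, so its axis is $A$. It also advances the sequence $(\sigma_j)$ by one period. Thus $A=L^*$ and $m_L=n_L$, and its translation length is the sum of the distances $\lambda$ over one period.

So $u$ is a potential. By Lemma 1, $D$ fills and $S(x)$ is the minimum. We have also proved assertion 2.

### Step 3. The minimum gives a solution

Suppose that $D$ is taut and fills. Let $X$ be the minimum and $u$ its potential.

*Every $u_f$ is future timelike.* Write $n_L^f$ for the normal corresponding to the side of $L$ not containing $f$. For $p\in\mathbb H$, define
$$h(p)=-\langle u_f,p\rangle-\sum_Lw_L\max\big(0,\langle n_L^f,p\rangle\big).$$
The sum is locally finite. Indeed, a fixed ball meeting $f$ lies on corresponding sides of $L$ and $L^*$ for all but finitely many $L$.

Replacing $f$ by an adjacent face reverses one normal, and by (7) leaves $h$ unchanged. So $h$ is independent of $f$. It is therefore $G$-invariant, and being continuous it attains a minimum $h_0$.

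Fix $f$. For a finite set $I$ of lines, put $u_I=u_f+\sum_{L\in I}w_Ln_L^f$. Then
$$h(p)=\min_I\big(-\langle u_I,p\rangle\big).$$
Each function $-\langle u_I,\cdot\rangle$ is thus bounded below on $\mathbb H$. This forces every $u_I$ to lie in the closed future cone, so $h_0\ge0$.

If $h_0=0$, some $u_I$ is orthogonal to a point of $\mathbb H$, and hence $u_I=0$. For $L\notin I$, the vector $u_{I\cup\{L\}}=w_Ln_L^f$ is then spacelike, a contradiction. Thus $-\langle u_f,\cdot\rangle\ge h_0>0$ on $\mathbb H$, and $u_f$ is future timelike.

*The numbers $x_f=-\langle u_f,u_f\rangle$ solve (5).* By equivariance they are defined on the faces of $D$.

Let $L,L'$ cross. They share no endpoint at infinity, since otherwise a nontrivial deck transformation would preserve both and they would meet infinitely often. As they cross exactly once, their four ends have the same cyclic order at infinity as at the crossing.

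So $L^*$ and $L'^*$ also cross, with the same sign. By (7), the four vectors $u_f$ around the vertex form a positively oriented spacelike parallelogram with side lengths $w,w'$. Hence $x\in\Omega$, and this parallelogram is the one in Step 1.

Radial projection now gives an equivariant map from the universal cover of $S(x)$ to $\mathbb H$, which is an orientation-preserving isometry on each quadrilateral. It descends to a branched covering $S(x)\to X$. By equivariance this covering is homotopic to the marking, so it has degree one and is unbranched. All cone angles are therefore $2\pi$, which is (5).

### Step 4. Uniqueness and algebraicity

By Step 2, any solution satisfies $x_f=-\langle u_f,u_f\rangle$ for the unique potential on the unique minimum. So the solution is unique.

Suppose the weights are algebraic. The equations $\prod_{\text{corners of }f}e^{i\omega}=1$ define a semialgebraic subset of $\Omega$ over the real algebraic numbers. The angle sums are locally constant on this set, so our solution is an isolated point of it. Its coordinates are therefore algebraic. ∎

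## 5. Proof of Theorem B

Call the vertices and face centres of $D$ *nodes*. Suppose each node $y$ is given a number $r_y>0$.

Each triangle of the barycentric subdivision joins a vertex $v$, a point of an edge, and a face centre $f$. Make it a hyperbolic triangle with a right angle at the edge point, and with legs $r_v$ and $r_f$ ending at $v$ and $f$. These triangles glue to a cone metric in which $D$ has length $\sum d_vr_v$.

Let $B$ be the bipartite graph on the nodes with one arc for each corner. The metric is smooth away from the nodes. Its cone angle at $y$ is $2\Theta_y$, where
$$\Theta_y(r)=\sum_{\text{arcs }yy'}\arctan\frac{\tanh r_{y'}}{\sinh r_y}.$$

### The balanced case

Take $r_f=R$ and $r_v=\rho_v$. By right-triangle trigonometry, each triangle has angle $\pi/d_v$ at $v$ and angle $a_v$ at $f$. Since $D$ is balanced, the metric is smooth. All corners at a vertex are equal, so the curves are geodesics. Thus $D$ is taut, its length is $\Lambda$, and its faces are the stated polygons.

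In the universal cover, let the faces $f,f'$ be adjacent across $L$, co-oriented towards $f'$. Their inscribed circles touch $L$ at the same point $p$. Their centres are
$$o_f=\cosh R\;p-\sinh R\;n_L,\qquad o_{f'}=\cosh R\;p+\sinh R\;n_L.$$
So $u_f=o_f/(2\sinh R)$ is a potential. Lemma 1 proves part 1.

### A comparison surface

For part 2 we use an orthogonal circle pattern. The existence theory is due to Koebe, Andreev and Thurston, with versions by Mohar and Bobenko–Springborn. We prove the case we need by the usual Perron method. Estimating lengths through circle packings is a familiar idea from separator and crossing-number theory.

**Lemma 2.** *Let $D$ be taut and let $Z$ be a nonempty set of nodes. The number $e(Z)$ of arcs of $B$ with at least one end in $Z$ exceeds $2|Z|$.*

*Proof.* The graph $B$ has $V+F$ nodes and $2E$ arcs. It cuts $\Sigma$ into quadrilaterals, each containing one open edge of $D$.

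Delete $Z$ and its incident arcs, leaving $N'$ nodes and $A'$ arcs. For each complementary region $U$ of the remaining graph, let $k_U$ be the total length of its boundary walks, an even number. Euler's formula gives
$$e(Z)-2|Z|=2N'-A'-2\chi(\Sigma)=\sum_U\Big(\frac{k_U}{2}-2\chi(U)\Big).\tag{9}$$
If $k_U=0$, then $U$ is $\Sigma$ minus finitely many points, and its term is positive. Any other term is positive unless $U$ is a disc with $k_U\in\{2,4\}$.

Lift such a disc to $\widetilde U$. It is relatively compact, it contains an open edge of $\widetilde D$, and its frontier meets $\widetilde D$ in at most $k_U/2$ points. Each component of the intersection of a line with $\widetilde U$ is an arc joining two distinct such points. Hence $k_U=4$, and by tautness there is only one such arc.

So $\widetilde U$ contains no vertex and exactly one edge of $\widetilde D$. It contains no face centre either. Otherwise it would contain all edges of that face, and tautness forces there to be at least three.

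Thus all terms in (9) are nonnegative, and a region containing a node of $Z$ contributes positively. ∎

**Lemma 3.** *If $D$ is taut, there are radii $r_y>0$ with $\Theta_y(r)=\pi$ for all $y$.*

*Proof.* The function $\Theta_y$ decreases in $r_y$ and is nondecreasing in the other radii. Let $\mathcal P$ be the set of positive $r$ with $\Theta_y(r)\le\pi$ for all $y$. It contains all large constant vectors and is closed under coordinatewise minimum. So some sequence in $\mathcal P$ converges to its coordinatewise infimum $r^*$.

Suppose $Z=\{y:r_y^*=0\}$ is nonempty. Along the sequence, an arc with exactly one end in $Z$ contributes an angle tending to $\pi/2$ at that end. For an arc with both ends in $Z$, the area of its triangle tends to zero, so its two angles have sum tending to $\pi/2$. By Lemma 2,
$$\sum_{y\in Z}\Theta_y\longrightarrow\frac\pi2\,e(Z)>\pi|Z|,$$
a contradiction.

Hence $r^*$ is positive and lies in $\mathcal P$. If $\Theta_y(r^*)<\pi$ for some $y$, we could decrease $r_y^*$ slightly and remain in $\mathcal P$. This is impossible, so equality holds at every node. ∎

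### The inequality

The radii of Lemma 3 give a smooth hyperbolic surface, so
$$\min\ell\le\sum_v d_vr_v.$$
Fix a vertex $v$ of degree $d$. For its $j$th corner, let $\beta_j$ and $\alpha_j$ be the angles of the right triangle at $v$ and at the face centre. Then
$$\sum_j\beta_j=\pi,\qquad \beta_j=\arcsin(\kappa\cos\alpha_j),\qquad\text{where }\kappa=1/\cosh r_v<1.$$
On $(0,\pi/2)$, the function $\arcsin(\kappa\cos\alpha)$ has second derivative
$$-\frac{\kappa(1-\kappa^2)\cos\alpha}{(1-\kappa^2\cos^2\alpha)^{3/2}}<0.$$
Let $\bar\alpha_v$ be the mean of the $\alpha_j$. Jensen's inequality gives $\sin(\pi/d)\le\kappa\cos\bar\alpha_v$. Therefore $\bar\alpha_v<\pi/2-\pi/d$ and
$$r_v\le\phi_d(\bar\alpha_v),\qquad\text{where }\phi_d(\alpha)=\operatorname{arcosh}\frac{\cos\alpha}{\sin(\pi/d)}.\tag{10}$$
Equality holds only if all the $\alpha_j$ agree.

The derivative
$$\phi_d'(\alpha)=-\frac{\sin\alpha}{\sqrt{\cos^2(\pi/d)-\sin^2\alpha}}$$
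is strictly decreasing on $(0,\pi/2-\pi/d)$, so $\phi_d$ is strictly concave. Substitution gives
$$\phi_{d_v}(a_v)=\rho_v,\qquad \phi_{d_v}'(a_v)=-1/\sinh R.$$
The essential point is that this slope does not depend on $v$. By (10) and concavity,
$$r_v\le\rho_v-\frac{\bar\alpha_v-a_v}{\sinh R}.$$

Multiply by $d_v$ and sum over $v$. The angles $\alpha$ sum to $\pi$ over the corners of each face, so $\sum d_v\bar\alpha_v=\pi F$. By (6), the correction terms cancel, and
$$\min\ell\le\sum_v d_vr_v\le\Lambda.$$
If $\min\ell=\Lambda$, then every corner at every vertex $v$ has $\alpha=a_v$. Hence $D$ is balanced. This proves part 2. ∎

### Proof of Corollary C

The function $\phi_d$ increases strictly with $d$ and is concave in $\alpha$. Using (6) and $\sum d_v=2E$, we get
$$\Lambda=\sum_v d_v\phi_{d_v}(a_v)\le\sum_v d_v\phi_{d_{\max}}(a_v)\le2E\,\phi_{d_{\max}}(\pi/\bar k).$$
Equality holds throughout exactly when all vertex degrees agree. In that case $D$ is balanced exactly when all faces have the same size. Theorem B now gives the first assertion.

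For $n$ double points we have $E=2n$ and $F=n+2-2g$. Hence
$$\sinh^2\phi_4(\pi/\bar k)=\cos\frac{2\pi}{\bar k}=\sin\frac{\pi(g-1)}n.$$
The last inequality of the corollary follows from $\operatorname{arsinh}t<t$ and $\sin t<t$ for $t>0$. ∎

## 6. Two examples

### An unbalanced curve, solved exactly

Number the sides of an octagon $0,\dots,7$. Glue $0\sim2$, $1\sim3$, $4\sim6$ and $5\sim7$ to obtain the genus two surface. Join the midpoints of the sides by the chords $03$, $16$, $25$ and $47$.

The chords form a single closed curve with four double points. Its faces are a quadrilateral $f$ and a 12-gon $f'$, and the faces around each vertex are $(f,f',f',f')$.

Take $x_f=9/20$ and $x_{f'}=1/20$. Then $|c|=1/5$, so $x\in\Omega$. By (2), the four angles at each vertex have cosines
$$0,\qquad \frac2{\sqrt5},\qquad \frac45,\qquad \frac2{\sqrt5}.$$
The first angle is $\pi/2$. The other three sum to $\arccos\frac35+\arccos\frac45=\pi/2$. So (5) holds.

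In (3), the two values of $H$ are $27/50$ and $3/10$, which gives $\cosh\lambda=\sqrt5$ for all eight branches. By Theorem A,
$$\min\ell=8\log(2+\sqrt5).$$

### Minima not commensurable with triangle groups

**Proposition D.** *In every genus $g\ge2$ there is a single filling curve with*
$$\min\ell=2(g-1)\operatorname{arcosh}(78\sqrt2)$$
*whose minimising Fuchsian group is neither arithmetic nor commensurable with a triangle group.*

*Proof.* Take a vertex $P$ with half-edges $p_0,\dots,p_3$ and a vertex $Q$ with half-edges $q_0,\dots,q_5$, both in cyclic order. Use the edges
$$q_0q_2,\quad q_5p_2,\quad p_0q_1,\quad q_4p_1,\quad p_3q_3.$$
Going straight through each vertex traverses these edges in the order listed, so they form one curve $\gamma$. The face permutation is the single cycle
$$(q_0\ q_3\ p_0\ q_2\ q_1\ p_1\ q_5\ p_3\ q_4\ p_2).$$
So there is one face, the genus is two, and the diagram is balanced.

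For $\cosh R=3\sqrt3/2$ we have $\sin^2a_P=2/27$ and $\sin a_Q=1/3$. Hence $\cos2a_P=23/27=\sin3a_Q$. Both $2a_P$ and $3a_Q$ are acute, so $4a_P+6a_Q=\pi$, which is (6).

It follows that $\sinh^2\rho_P=23/27$ and $\sinh^2\rho_Q=23/9$. Therefore
$$\cosh\frac\Lambda2=\cosh(2\rho_P+3\rho_Q)=\frac{73}{27}\cdot\frac{404\sqrt2}{27}+\frac{10\sqrt{46}}{27}\cdot\frac{119\sqrt{23}}{27}=78\sqrt2.$$

On the minimising surface, the edge $q_0q_2$ is a geodesic loop of length $2\rho_Q$ whose ends meet at angle $2\pi/3$. Its holonomy is a translation by $2\rho_Q$ composed with a rotation by $\pm\pi/3$ about a point of the translation axis. In $PSL_2(\mathbb R)$ its squared trace is
$$4\cosh^2\rho_Q\,\cos^2(\pi/6)=32/3,$$
which is not an algebraic integer.

Triangle groups and arithmetic Fuchsian groups have algebraic integer traces. This property is a commensurability invariant, because an element has integral trace whenever one of its nontrivial powers does. This proves the case $g=2$.

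Since there is only one face, the loop dual to any edge meets $\gamma$ exactly once. Intersection with this loop modulo $g-1$ defines a cyclic cover of genus $g$ in which the preimage of $\gamma$ is a single curve. The lifted diagram is balanced with the same $R$. By Theorem B, its minimum is the covering surface and its length is $(g-1)\Lambda$. ∎

## 7. Scope

For a general multicurve, Theorem A determines the minimum through the system (5), and I do not claim a closed form for its solution. I also do not claim that the new minimising surfaces are defined over number fields as algebraic curves. The algebraicity in Theorem A concerns their hyperbolic geometry.
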